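\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{latexsym}
\usepackage{theorem}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}{{\bf value}}
\newcommand{\cl}{{\bf clicks}}
\newcommand{\cpc}{{\bf cpc}}
\newcommand{\cost}{{\bf cost}}
\newcommand{\sol}{\mbox{\boldmath$b$}}

\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\qed}

\begin{document}

\title{A Short Analysis of Prefix Bidding for Stochastic Budget Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An advertiser with a daily budget must choose which keywords to bid on before
she knows how many clicks each will bring. Muthukrishnan, P\'al and Svitkina
proved that when the numbers of clicks are independent, any set of keywords can
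be replaced by a {\em prefix}, consisting of all the cheapest keywords, that
keeps half of its expected value. Adding an approximation scheme for evaluating
solutions, they obtained a $(2+\varepsilon)$-approximation algorithm.
We derive both results from one short lemma, with no case analysis and no
evaluation scheme. The algorithm becomes a formula for a threshold price. For
explicitly given distributions its ratio is $2$, and this holds even against
fractional bids chosen in hindsight.
\end{abstract}

\section{Introduction}

In search-based advertising, an advertiser bids on keywords and is charged for
each click until her daily budget is gone. Too few keywords leave money
unspent, while too many let expensive clicks crowd out cheap ones. The natural
compromise is to bid on everything below some price. Muthukrishnan, P\'al and
Svitkina~\cite{mps} asked how well this works when traffic is random. Their
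main technical result is that it loses at most a factor of two if the keywords
are independent. We give a simpler proof of this result.

\subsection{The budget optimization problem}

The following model is from~\cite{mps}.

\begin{definition}
{\sc Stochastic Budget Optimization} (SBO), independent model.
The input consists of a budget $B>0$ and keywords $T=\{1,\dots,n\}$, with costs
per click $0\le\cpc_1\le\dots\le\cpc_n$ and independent random numbers of
clicks $\cl_i\ge 0$. A solution is a vector $\sol\in[0,1]^n$, and we seek to
maximize the expectation of
\[
\val(\sol)=\frac{\sum_{i\in T} b_i\,\cl_i}
{\max\left(1,\ \sum_{i\in T} b_i\,\cpc_i\,\cl_i/B\right)}.
\]
\end{definition}

Thus, on a day when the budget does not suffice, all keywords are cut back in
the same proportion. We measure money in units of the budget, so that $B=1$
from now on. To keep expected values finite, we assume $E[\cl_i]<\infty$
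whenever $\cpc_i=0$.

A solution with $\sol\in\{0,1\}^n$ is called {\em integer}, and we identify it
with the set of keywords it bids on. An {\em integer prefix} is a set of the
form $\{1,\dots,k\}$.

\subsection{Our results}

We prove the two approximation theorems of~\cite{mps} for this model from
scratch.
\begin{itemize}
\item
Every integer solution has an integer prefix with at least half its expected
value (Theorem~\ref{thm:prefix}). This is Theorem~6 of~\cite{mps}, including
the description of the prefix. The original proof bounds the value of the
prefix in each outcome, using three cases and several notions of average cost
per click. We replace this by an identity saying that money is either spent or
left over, together with Lemma~\ref{lem:scale}.

\item
A $(2+\varepsilon)$-approximate prefix can be found efficiently
(Theorem~\ref{thm:alg}). This is Theorem~9 of~\cite{mps}, where every prefix is
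evaluated by a dynamic program whose rounding errors must then be bounded. We
evaluate no prefix, and use just one truncated mean per keyword. The conclusion
is also stronger: it compares with fractional solutions as well as integer
ones, and it allows $\varepsilon=0$.
\end{itemize}
Neither proof uses the other, and either one shows that some integer prefix is
a $2$-approximation.

\subsection{Related work}

The closest work is~\cite{mps}, and we know of no other proof of its results
for the independent model. In Theorem~\ref{thm:prefix} we keep that paper's
choice of prefix, its plan of truncating a solution and then filling the gaps,
and its observations that the truncated solution is cheap and retains half the
value. Our simplification is in the filling step, which is the bulk of the
original argument. Feldman et al.~\cite{fmps} study uniform bidding when
traffic is known, and DasGupta and Muthukrishnan~\cite{dm} study correlated
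traffic given by a list of scenarios.

Our method comes from prophet inequalities. Splitting value into a threshold
part and a surplus, and choosing the threshold to equal the total surplus as
in~(\ref{eq:balance}) below, go back to Samuel-Cahn~\cite{sc}. The approach was
developed by Kleinberg and Weinberg~\cite{kw} and, in the language of posted
prices, by Feldman, Gravin and Lucier~\cite{fgl}. D\"utting et al.~\cite{dfkl}
obtain a factor of $2$ for fractional knapsack with one price per unit, and
Oliveira, Singh and Singla~\cite{oss} do so for several divisible items. Those
papers serve demands one after another. Theorem~\ref{thm:alg} carries their
type of argument over to demands that are cut back proportionally. The maximum
over prefixes in~(\ref{eq:h}) has the same form as the optimal revenue in
assortment optimization with logit demand~\cite{tvr}. No result from any of
these papers is assumed below.

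\subsection{Map}

Section~\ref{sec:indep} begins with the budget identity. The prefix theorem is
proved in Section~\ref{sec:prefix} and the algorithm is given in
Section~\ref{sec:alg}. We end with an example showing that the factor $2$ is
tight.

\section{Independent model}\label{sec:indep}

For $A\subseteq T$, let $\cost(A)=\sum_{i\in A}\cpc_i\,\cl_i$, and write
$z^+=\max(z,0)$. If we bid on $A$, the expected number of clicks bought from
keyword $i\in A$ and the expected leftover budget are
\[
x_i(A)=E\left[\frac{\cl_i}{\max(1,\cost(A))}\right]
\qquad\text{and}\qquad
L(A)=E\left[(1-\cost(A))^+\right].
\]
So $E[\val(A)]=\sum_{i\in A}x_i(A)$. The money spent, $\min(1,\cost(A))$, and
the money left over add up to the budget:
\begin{equation}\label{eq:budget}
\sum_{i\in A}\cpc_i\,x_i(A)+L(A)=1.
\end{equation}
Subtracting $h$ times this equation from the expected value gives, for any
target $h$,
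\begin{equation}\label{eq:surplus}
E[\val(A)]-h~=~\sum_{i\in A}(1-h\,\cpc_i)\,x_i(A)~-~h\,L(A).
\end{equation}
We call the sum on the right the {\em surplus} of $A$. It counts the clicks
obtained beyond a rate of $h$ clicks per unit of money spent.

\subsection{A prefix keeps half the value}\label{sec:prefix}

\begin{theorem}[\cite{mps}]\label{thm:prefix}
Let $S\subseteq T$ be any integer solution, and let $i^*$ be the smallest index
with $\sum_{i\in S,\,i\le i^*}x_i(S)\ge\frac12E[\val(S)]$. Then the prefix
$V=\{1,\dots,i^*\}$ satisfies $E[\val(V)]\ge\frac12E[\val(S)]$.
\end{theorem}

By~(\ref{eq:surplus}), a set meets the target $h$ exactly when its surplus is
at least $h$ times its leftover budget. Adding cheap keywords may shrink the
surplus, but it shrinks the leftover budget by at least the same factor, so the
target is still met. The next lemma makes this precise, and it is our only use
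of independence.

\begin{lemma}\label{lem:scale}
For any sets $U\subseteq V\subseteq T$ there is a number $\theta\ge0$ such that
\[
x_i(V)\ge\theta\,x_i(U)\ \text{ for all } i\in U,
\qquad\text{and}\qquad
L(V)\le\theta\,L(U).
\]
\end{lemma}

\begin{proof}
Let $u=\cost(U)$ and $s=\cost(V\setminus U)$. Since
$\max(1,u+s)\le(1+s)\max(1,u)$ and $(1+s)(1-u-s)=1-u-s(u+s)\le 1-u$, we have
\[
\frac{\cl_i}{\max(1,u+s)}\ge\frac1{1+s}\cdot\frac{\cl_i}{\max(1,u)}
\qquad\text{and}\qquad
(1-u-s)^+\le\frac1{1+s}\cdot(1-u)^+.
\]
As $s$ is independent of the clicks in $U$, taking expectations gives the lemma
with $\theta=E[\frac1{1+s}]$.
\end{proof}

\begin{proofof}{Theorem \ref{thm:prefix}}
Let $h=\frac12E[\val(S)]$ and $U=S\cap V$. Since $\cost(U)\le\cost(S)$, we have
$E[\val(U)]\ge\sum_{i\in U}x_i(S)\ge h$. By minimality of $i^*$, we also have
$\sum_{i\in S,\,i\ge i^*}x_i(S)\ge h$. These clicks cost at least $\cpc_{i^*}$
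each, so~(\ref{eq:budget}) gives $h\,\cpc_{i^*}\le1$.

Every term in the surplus of $V$ is therefore non-negative. Dropping the terms
outside $U$ from~(\ref{eq:surplus}) and applying Lemma~\ref{lem:scale}, we get
\[
E[\val(V)]-h
~\ge~\theta\Big(\sum_{i\in U}(1-h\,\cpc_i)\,x_i(U)-h\,L(U)\Big)
~=~\theta\,\big(E[\val(U)]-h\big)~\ge~0,
\]
where the equality is~(\ref{eq:surplus}) for $U$.
\end{proofof}

\subsection{Finding a good prefix}\label{sec:alg}

The algorithm looks only at the value each keyword would have on its own,
\[
x_i(\{i\})=E\left[\min(\cl_i,\ 1/\cpc_i)\right],
\]
where $1/0=\infty$. Suppose that, for some $\varepsilon\ge0$, we have numbers
$w_i$ with $w_i\le x_i(\{i\})\le(1+\varepsilon)w_i$. Using $O(n)$ arithmetic
operations, compute
\begin{equation}\label{eq:h}
h=\max_{0\le k\le n}\ \frac{\sum_{i\le k}w_i}{1+\sum_{i\le k}\cpc_i\,w_i},
\qquad\text{and bid on}\qquad
V=\{i\in T~|~h\,\cpc_i\le1\}.
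\end{equation}

\begin{theorem}\label{thm:alg}
The integer prefix $V$ in~(\ref{eq:h}) satisfies
$E[\val(\sol)]\le(2+\varepsilon)\,E[\val(V)]$ for every integer or fractional
solution $\sol$, even one chosen after the numbers of clicks are revealed.
\end{theorem}

\begin{proof}
Clearing denominators in~(\ref{eq:h}) shows that
$h=\max_k\sum_{i\le k}(1-h\,\cpc_i)\,w_i$. The terms are non-negative inside
$V$ and non-positive outside it, so
\begin{equation}\label{eq:balance}
h=\sum_{i\in V}(1-h\,\cpc_i)\,w_i.
\end{equation}

For $i\in V$, apply Lemma~\ref{lem:scale} with $U=\{i\}$. Since $L(U)\le1$, we
get $\theta\ge L(V)$, and hence $x_i(V)\ge L(V)\,w_i$.
By~(\ref{eq:balance}) the surplus of $V$ is then at least $h\,L(V)$,
so~(\ref{eq:surplus}) gives $E[\val(V)]\ge h$.

Now let $y_i$ be the expected number of clicks that $\sol$ buys from keyword
$i$, after scaling for the budget. In every outcome $\sol$ spends at most $1$
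and buys at most $\min(\cl_i,1/\cpc_i)$ clicks from $i$. Thus
$\sum_i\cpc_i\,y_i\le1$ and $y_i\le(1+\varepsilon)w_i$, and
by~(\ref{eq:balance}),
\[
E[\val(\sol)]
~=~h\sum_{i\in T}\cpc_i\,y_i+\sum_{i\in T}(1-h\,\cpc_i)\,y_i
~\le~h+(1+\varepsilon)\,h,
\]
where we dropped the non-positive terms with $i\notin V$ from the last sum.
\end{proof}

It remains to supply the numbers $w_i$. If each distribution is a list of
values and probabilities, one pass over the lists computes $w_i=x_i(\{i\})$
exactly. This gives a $2$-approximation with a linear number of arithmetic
operations, once the keywords are sorted.

For implicit distributions we use the same access as~\cite{mps}, namely the
probability that $\cl_i$ lies between consecutive powers of $1+\varepsilon$,
where $0<\varepsilon\le1$. Round each positive value of $\cl_i$ down to such a
power. This lowers $\min(\cl_i,1/\cpc_i)$ by a factor of at most
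$1+\varepsilon$, so its expectation after rounding is a valid $w_i$. That
expectation is a sum with one term per interval, or
$O(1+\varepsilon^{-1}\log R_i)$ terms, where $R_i$ is the ratio of the largest
to the smallest positive value of $\cl_i$. We thus obtain the
$(2+\varepsilon)$-approximation of~\cite{mps} with a number of operations
linear in the size of the input to its dynamic program.

\section{Concluding Remarks}

The factor $2$ is the best possible for prefixes, even if the last keyword of
the prefix may receive a fractional bid. To see this, we vary the three-keyword
example of~\cite{mps}. Let the costs per click be $0,1,1$, let $\cl_1=\cl_3=1$,
and let $\cl_2$ be uniform on $\{2,4,\dots,2^t\}$. The set $\{1,3\}$ has value
$2$. A solution with $b_1=1$ has value $1+\min(z,1/z)$, where
$z=b_2\,\cl_2+b_3$. If $b_3=0$, summing two geometric series bounds its
expectation by $1+4/t$. If $b_2=1$, raising $b_3$ only lowers the value. So
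every prefix has expected value at most $1+4/t$, which tends to $1$. The tie in
costs can be broken by raising $\cpc_3$ slightly.

A better ratio for the independent model would therefore need solutions that
skip some cheap keywords. It would be interesting to know whether an equally
simple rule can decide which ones to skip.

{\small
\begin{thebibliography}{9}

\bibitem{dm}
B.~DasGupta and S.~Muthukrishnan.
Stochastic budget optimization in Internet advertising.
arXiv:1001.2735, 2010.

\bibitem{dfkl}
P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier.
Prophet inequalities made easy: Stochastic optimization by pricing
non-stochastic inputs.
In {\em Proc.\ FOCS}, 2017. arXiv:1612.03161.

\bibitem{fmps}
J.~Feldman, S.~Muthukrishnan, M.~P\'al, and C.~Stein.
Budget optimization in search-based advertising auctions.
In {\em Proc.\ ACM Conference on Electronic Commerce}, 2007. arXiv:cs/0612052.

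\bibitem{fgl}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices.
In {\em Proc.\ SODA}, 2015.

\bibitem{kw}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In {\em Proc.\ STOC}, 2012.

\bibitem{mps}
S.~Muthukrishnan, M.~P\'al, and Z.~Svitkina.
Stochastic models for budget optimization in search-based advertising.
{\em Algorithmica}, 58(4):1022--1044, 2010.
Theorem numbers refer to arXiv:cs/0612072.

\bibitem{oss}
T.~Oliveira, M.~Singh, and S.~Singla.
Philosopher and prophet inequalities for divisible items.
arXiv:2607.11742, 2026.

\bibitem{sc}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative
random variables.
{\em Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem{tvr}
K.~Talluri and G.~van Ryzin.
Revenue management under a general discrete choice model of consumer behavior.
{\em Management Science}, 50(1):15--33, 2004.

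\end{thebibliography}
}

\end{document}
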